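\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pdeg}{\mathop{\mathrm{pdeg}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\title{An Exact Formula for the Parametric Degree\\ of a Rational Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schicho proved that, over a perfect field, level and keel determine the least
degree of a proper parametrization of a rational surface up to a factor of~2.
We determine this degree exactly, over an arbitrary field, in terms of level,
keel, and the multiplicities of base points on a suitable model.
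Over every imperfect field, passing to the algebraic closure can lower
the parametric degree by an unbounded factor.
We also construct complex surfaces of degree $d$ in $\PP^3$
whose parametric degree is at least $d(d-2)(d-4)/4$.
\end{abstract}

\section*{Introduction}

A rational surface $S\subset\PP^r$ has many birational parametrizations.
The least of their degrees is the parametric degree $\pdeg(S)$.
Schicho \cite{S06} attached two numbers to $S$, the level $\ell$ and the
keel $k$, and proved for perfect ground fields that
\begin{equation} \label{eq:schicho}
 3\ell+k\le\pdeg(S)\le 6\ell+2k .
\end{equation}

In this paper, we replace these inequalities by an equation, and we remove
the hypothesis on the field. The adjunction process that computes $\ell$ and
$k$ ends with a surface $X$ of one of seven types. The hyperplane sections of
$S$ form a linear system on $X$, which may have base points, including
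infinitely near ones. Let $m_1\ge m_2$ be its two largest multiplicities at
rational points, and let $m'$ be its largest multiplicity at a point of
degree~2. Our main result, Theorem~\ref{thm:main}, says that the parametric
degree is given by the following table.
\begin{equation} \label{table}
\begin{array}{ll|l}
 & X & \pdeg(S) \\ \hline
\text{a)} & \PP^2 & 3\ell \\
\text{b)} & \text{quadric of Picard rank 1} & 4\ell-m_1 \\
\text{c)} & \text{sextic Del Pezzo of rank 1} & 6\ell-2m_1-m_2 \\
\text{d)} & \text{quintic Del Pezzo of rank 1} &
	\min\{5\ell-2m_1,\ 10\ell-6m'-m_1\} \\
\text{e)} & \text{conic bundle with }K^2=5 & 3\ell+2k \\
\text{f)} & \text{conic bundle with }K^2=6 & 4\ell+2k-m_1 \\
\text{g)} & \text{ruled surface }\FF_n & 3\ell+k+\min_T e(T)
\end{array}
\end{equation}
In the last line, $T$ ranges over certain subsets of the finite set of base
points, and $e(T)$ is an explicit number defined in \eqref{eq:e}.
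In each case, we construct a parametrization of the stated degree.

It follows that \eqref{eq:schicho} holds over every field, if level and keel
are computed on a regular model over that field. The table also shows exactly
when the upper bound is attained. Over a perfect field, level and keel can just
as well be computed over the algebraic closure. We show that \eqref{eq:schicho},
read in this way, fails over every imperfect field, and that no other constants
can repair it (Theorem~\ref{thm:imp}).

Our last result compares the parametric degree with the degree $d$ of the
surface. The paper \cite{S06} derives the bound $3d^4$ from \cite{S00}, and it
gives examples of order $d^2$. Lubbes \cite{Lub} showed that the underlying
bound for the level is tight in a combinatorial sense.
We give surfaces with parametric degree of order at least $d^3$
(Theorem~\ref{thm:cubic}), so there is no quadratic bound.
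We could not determine the correct exponent, which lies between 3 and~4.

Over $\mathbb{C}$, only types (a) and (g) occur. There, the problem is close to
that of finding a plane curve of least degree in a Cremona equivalence class,
which was solved by Calabri and Ciliberto \cite{CC} and by Mella and Polastri
\cite{MP}. The complex case of the table is a version of their results for
linear systems. For other fields, we use the classification of Sarkisov links,
due to Iskovskikh \cite{Isk} for perfect fields and to Bernasconi, Fanelli,
Schneider and Zimmermann \cite{BFSZ} in general. The lower bounds combine the
classical Noether--Fano method with an idea of Lin, Shinder and Zimmermann
\cite{LSZ}, who showed that certain centers are blown up in every
parametrization.

\section{Parametric Degree}

The ground field $\KK$ is arbitrary unless we say otherwise.
Surfaces, maps and divisor classes are defined over $\KK$, and a surface is
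called rational if it is birational to $\PP^2$ over $\KK$.
A proper parametrization of $S\subset\PP^r$ is a birational map
$\PP^2\dashrightarrow S$. It is given by $r+1$ forms without common factor,
and their common degree is the degree of the parametrization.
The minimum of these degrees is $\pdeg(S)$.

An exact formula has to contain arithmetic information, as the next example
shows.

\begin{example}
Let $S\subset\PP^6$ be a smooth rational Del Pezzo surface of degree~6 whose
Picard group is generated by the hyperplane class. Every curve on $S$ has
degree divisible by~6, so $\pdeg(S)\ge 6$. Over the algebraic closure,
$S$ is parametrized by the cubics through three points. Hence invariants of
$S_{\overline{\KK}}$ alone cannot reduce the factor~2 in \eqref{eq:schicho}.
\end{example}

\section{Preliminaries}

We fix the function field of a rational surface. A {\em model} is a regular
projective surface with this function field; it need not be smooth if $\KK$ is
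imperfect. Any two models are dominated by a third, and a birational morphism
between models is a sequence of blowups of closed points
(see \cite{Lip} and \cite[Section~2]{BFSZ}). In particular, the Picard group of
a model is free, and numerically trivial classes are zero.
We use the following notation and standard facts.

\begin{itemize}
\item A divisor class on a model is identified with its pullbacks to higher
	models. For a class $D$ and a model $X$, we write $D_X$ for the
	pushforward of $D$ to $X$ from a sufficiently high model.
	The canonical class of $X$ is $K_X$.
\item A {\em point over} $X$ is a closed point of $X$ or an infinitely near
	point. Its degree $\deg x$ is the degree of its residue field over $\KK$,
	and $x$ is {\em rational} if $\deg x=1$. Blowing up $x$ produces
	a projective line over the residue field, whose class $E_x$ satisfies
	$E_x^2=-\deg x$. This curve has no rational points if $\deg x>1$.
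\item The {\em multiplicity} of $D$ at $x$ is the integer
	$m_x(D)=DE_x/\deg x$. If it is nonzero, then $x$ is a {\em base point}
	of $D$. For a birational morphism $Z\to X$ we have
	\[ K_Z=K_X+\sum E_x, \qquad D_Z=D_X-\sum m_x(D)E_x , \]
	where the sums run over the points which are blown up.
\item If $D$ is nef, then $D_X$ is nef, $D_X^2\ge D^2$, and $m_x(D)\ge 0$.
	If $y$ is infinitely near to $x$, then $\deg x$ divides $\deg y$, and
	$E_x-E_y$ is effective. For nef $D$, this gives
	\begin{equation} \label{eq:prox}
	 m_y(D)\deg y\le m_x(D)\deg x .
	\end{equation}
\item A {\em Mori fibre space} is a Del Pezzo model of Picard rank~1, or a model
	of rank~2 with a conic bundle structure over $\PP^1$. In the first case,
	we put $F=0$. In the second case, $F$ is the class of the fibre over a
	rational point, so that $F^2=0$ and $K_XF=-2$. If $x$ lies in the fibre
	over $b\in\PP^1$, then $(\deg b)F-E_x$ is effective.
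	For nef $D$, this gives
	\begin{equation} \label{eq:fib}
	 m_x(D)\deg x\le (DF)\deg b .
	\end{equation}
\item A class $P$ is {\em parametrizing} if it is the class of lines on a model
	isomorphic to $\PP^2$. We always write $p_x=m_x(P)$. We have $P^2=1$, and
	$K_ZP=-3$ for every $Z$ dominating that plane. Hence, for any model $X$,
	\begin{equation} \label{eq:three}
	 -K_XP=3+\sum_{x\text{ over }X}p_x\deg x .
	\end{equation}
	On a conic bundle, $PF\ge 1$ by the Hodge index theorem.
\end{itemize}

For a nef class $D$ with $D^2>0$, let $\pdeg(D)$ be the minimum of $PD$ over all
parametrizing classes $P$. Let $H$ be the hyperplane class on a resolution
of $S\subset\PP^r$. The degree of the parametrization belonging to $P$ is $PH$,
so $\pdeg(S)=\pdeg(H)$.

We need the cone and contraction theorems for regular surfaces
(see \cite{Tan} and \cite[Section~3]{BFSZ}), and the following classification.

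\begin{theorem}[{\cite[Theorems A and C]{BFSZ}}] \label{thm:class}
Over any field, a rational Mori fibre space is of one of the following types:
a) $\PP^2$;
b) a quadric in $\PP^3$ of Picard rank~1;
c), d) a Del Pezzo surface of rank~1 and degree 6, respectively~5;
e), f) a conic bundle on a Del Pezzo surface of degree 5, respectively~6;
g) a ruled surface $\FF_n$, $n\ge 0$.

Every birational map between two of them is a composition of isomorphisms
and of the following links and their inverses.
\begin{itemize}
\item[1)] The blowup of $\PP^2$ in a rational point, giving $\FF_1$; the blowup
	of $\PP^2$ in a point of degree~4, giving type (e); the blowup of a surface
	of type (b) in a point of degree~2, giving type (f).
\item[2)] Elementary transformations between conic bundles of the same type.
	They blow up one point and contract one curve to a point of the same degree.
\item[3)] Maps $X\leftarrow Z\to X'$, where $X$ and $X'$ have rank~1 and $Z$ is
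	a Del Pezzo surface which is the blowup of each of them in one point.
\item[4)] The exchange of the two rulings of $\FF_0$.
\end{itemize}
Moreover, these are all the Sarkisov links between rational Mori fibre spaces.
\end{theorem}

If $X$ has rank~1, then we write $A$ for the ample generator of $\Pic(X)$, and
we put $-K_X=rA$, $s=A^2$, $N=K_X^2=r^2s$. For the types (a), (b), (c), (d),
the triple $(N,r,s)$ is $(9,3,1)$, $(8,2,2)$, $(6,1,6)$, $(5,1,5)$.

A surface of type (e) or (f) has a second extremal contraction. This is a link,
so the surface is one of the blowups in (1). Let $E$ be the exceptional class.
The equations $F^2=0$ and $KF=-2$ give $F=2A-E$ in type (e), and $F=A-E$ in
type (f). In both cases, $AF=2$, and every class has even intersection with $F$.

The numerical types of the links in (3) are known \cite{Isk,BFSZ}.
We derive what we need.

\begin{lemma} \label{lem:link}
Let $X$ have rank~1, and assume that its blowup $Z$ in a point of degree $d$ is
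a Del Pezzo surface, with exceptional class $E$. If $sd$ is not a square, then
the second extremal contraction of $Z$ is the blowup of a surface $X'$ of
rank~1 in a point, say of degree $d'$.

For every link of kind (3), either $N'=N$, $d'=d$, and $N-d$ divides $2d$,
or we have one of the following cases, possibly after exchanging $X$ and $X'$.
\[ \begin{array}{c|cccc}
(N,d) & (8,1) & (5,1) & (6,1) & (5,2) \\
(N',d') & (9,2) & (9,5) & (8,3) & (8,5) \\
A' & A-E & A-2E & A-2E & 2A-3E
\end{array} \]
\end{lemma}

\begin{proof}
A conic bundle on $Z$ would give a nonzero class $\alpha A-\beta E$ of square
zero, and $sd$ would be a square. This proves the first statement.

Computing $K_Z^2$ and the discriminant of $\Pic(Z)$ from both sides, we get
$N-d=N'-d'$ and $sd=s'd'$. For $N<N'$, the solutions in positive integers are
the four listed ones. In these cases, $A'=\alpha A-\beta E$ satisfies
$s\alpha^2-d\beta^2=s'$ and $rs\alpha-d\beta=r's'$. This system has two
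solutions. One is in the table, and the other has
$\alpha=5/7,\,1/2,\,3/5,\,2/3$, respectively.

If $N=N'$, then $d=d'$. Let $E'$ be the second exceptional class. Both $E+E'$
and $K_Z$ are orthogonal to $E-E'\ne 0$. Since $K_Z=-rA+E$ is primitive, we have
$E+E'=-jK_Z$ for an integer $j$. Intersecting with $K_Z$ gives $2d=j(N-d)$.
\end{proof}

Finally, we recall the elementary transformations of a ruled surface
$Y\cong\FF_n$. A point $z\in Y$ is {\em split} if it has the same residue field
as its image in $\PP^1$. The elementary transformation at a split point $z$
blows up $z$ and contracts the old fibre to a split point $z^\ast$ of a ruled
surface $Y'\cong\FF_{n'}$. The transformation at $z^\ast$ is its inverse.
Let $D$ be nef, and write $D_Y=-\lambda K_Y+\mu F$, so that $DF=2\lambda$.
\begin{itemize}
\item[(E1)] We have $D_{Y'}=-\lambda K_{Y'}+(\mu+(\lambda-m_z(D))\deg z)F$ and
	$m_{z^\ast}(D)=2\lambda-m_z(D)$. Indeed, $E_z$ becomes a fibre of class
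	$(\deg z)F$, and $E_{z^\ast}=(\deg z)F-E_z$.
\item[(E2)] We have $|n'-n|\le\deg z$ and $n'\equiv n+\deg z \pmod 2$, because
	the self-intersection of every section changes by $\pm\deg z$.
	If $n\ge 1$ and $z$ is a rational point outside the negative section,
	then $n'=n-1$.
\item[(E3)] We have $\mu\ge(n-2)\lambda$, because $D_Y$ is nonnegative on a
	section with self-intersection $-n$.
\end{itemize}

\section{Level, Keel and Adapted Models}

From now on, $D$ is a nef class with $D^2>0$, and $m_x=m_x(D)$.
We recall the definitions from \cite{S06}. Let $Z$ be a model on which $D$ is
defined. The {\em level} of $D$ is the supremum of the fractions $p/q$, with
$p\ge 0$ and $q>0$, such that $qD+pK_Z$ is effective. The number of moving
components of an effective class is $0$ if the image of the associated map is a
point, $m$ if it is a curve of degree $m$, and $1$ if it is a surface. The
{\em keel} is the supremum of these numbers, divided by $q$, for the effective
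classes $qD+pK_Z$ with $p/q$ equal to the level. Passing to a higher model only
adds fixed exceptional curves, so the choice of $Z$ does not matter.
Level and keel of $S\subset\PP^r$ are those of $H$.

We say that a Mori fibre space $X$ is {\em adapted} to $D$ if there are
rational numbers $\ell>0$ and $k\ge 0$ such that
\[ D_X=-\ell K_X+kF, \qquad m_x\le\ell \ \text{ for all $x$ over $X$.} \]
In rank~1, we put $k=0$. The next lemma is a form of the adjoint chain of
\cite{S06} which works over any field.

\begin{lemma} \label{lem:ad}
An adapted model exists. For every adapted model, $\ell$ is the level of $D$
and $k$ is the keel of $D$.
\end{lemma}

\begin{proof}
Start with a model $Z$ on which $D$ is defined. Its canonical class is not nef.
For each $K_Z$-negative extremal ray $R$, put $t(R)=DR/(-K_ZR)\ge 0$.
If $Z$ has rank at least~3, then each such ray is spanned by an exceptional
curve $E_x$, and $t(R)=m_x$ is an integer. Otherwise, there are at most two rays.
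So $t(R)$ attains a minimum $t$ at some ray $R$, and $D+tK_Z$ is nef by the cone
theorem. Suppose that $R$ defines a blowing down $Z\to Z'$ to a point $x$.
Then $m_x=t$, and $D_{Z'}+tK_{Z'}=D+tK_Z$ is nef. We repeat the step with
$D_{Z'}$, and the new minimum is at least $t$.

The process ends with a Mori fibre space $X$. Let $\ell$ be the last value
of $t$. All multiplicities over $X$ are at most $\ell$. The class $D_X+\ell K_X$
is nef and zero on the last ray, so it is $kF$ with $k\ge 0$.
We have $\ell>0$ because $D_X^2>0$.

Now let $X$ be any adapted model, and let $Z$ dominate $X$. Then
\begin{equation} \label{eq:adj}
 D+\ell K_Z=kF+\sum(\ell-m_x)E_x .
\end{equation}
If $p/q=\ell$, then $qD+pK_Z$ is effective, and its moving part is $qkF$.
It has $qk$ moving components. If $p/q>\ell$, then $qD_X+pK_X$ is negative on
$F$, or on $A$ in rank~1, so $qD+pK_Z$ is not effective.
\end{proof}

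We fix an adapted model $X$. The {\em cost} of a point $x$ over $X$ is
\[ c_x=(\ell-m_x)\deg x\ge 0 . \]

\begin{lemma} \label{lem:deg}
Every parametrizing class $P$ satisfies
\begin{equation} \label{eq:deg}
 PD=3\ell+k\,PF+\sum_{x\text{ over }X}p_xc_x .
\end{equation}
If $Y$ is a Mori fibre space with $P_Y=-\lambda K_Y+\mu F$, and if
$p_x\le\lambda$ for all $x$ over $Y$, then
\begin{equation} \label{eq:nf}
 1\ge 3\lambda+\mu\,PF .
\end{equation}
\end{lemma}

\begin{proof}
Intersect \eqref{eq:adj} with $P$ on a model $Z$ with $K_ZP=-3$. This gives
\eqref{eq:deg}. The same computation with $P,Y,\lambda,\mu$ in place of
$D,X,\ell,k$ gives $1=P^2=3\lambda+\mu\,PF+\sum p_x(\lambda-p_x)\deg x$.
\end{proof}

Inequality \eqref{eq:nf} is the Noether--Fano inequality. Equation
\eqref{eq:deg} already contains the lower bound in \eqref{eq:schicho}.
Our task is to minimize its right hand side.

We now define the remaining entries of table \eqref{table}.
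List the multiplicities $m_x$ at all rational points over $X$ in decreasing
order, with repetitions, and let $m_1\ge m_2$ be the first two. Let $m'$ be the
largest $m_x$ with $\deg x=2$, or $0$ if there is no such point.

Let $X$ be of type (g). Perform a sequence of elementary transformations,
starting from $X$, in which no center is a point $z^\ast$ created by an earlier
step. Then all centers are points over $X$, and we call their set $T$
{\em admissible}. The empty set is admissible. The centers in one fibre form a
chain, each infinitely near to the previous one, and transformations in
different fibres commute. So the resulting surface $X_T\cong\FF_{n_T}$ depends
only on $T$.

If $z$ is the last center in its fibre, then we call $z^\ast\in X_T$ a
{\em new} point. All other points of $X_T$ are points over $X$ which are not
in $T$. The elementary transformation at a split point $w\in X_T$ leads to
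$X_{T\setminus\{z\}}$ if $w=z^\ast$ is new, and to $X_{T\cup\{w\}}$ otherwise.
We put
\begin{equation} \label{eq:e}
 c(T)=\sum_{z\in T}c_z, \qquad e(T)=c(T)+\ell\,|n_T-1| .
\end{equation}
By (E1), we have
\begin{equation} \label{eq:DT}
 D_{X_T}=-\ell K_{X_T}+(k+c(T))F .
\end{equation}

\begin{lemma} \label{lem:fin}
The minimum of $e(T)$ over all admissible sets is attained at a set of base
points of $D$.
\end{lemma}

\begin{proof}
If $T$ contains a point of multiplicity zero, then the last center $z$ in the
same fibre has $m_z=0$, by \eqref{eq:prox}. Removing $z$ lowers $c(T)$ by
$\ell\deg z$ and changes $n_T$ by at most $\deg z$. So $e(T)$ does not increase.
\end{proof}

Hence only finitely many sets have to be compared. We write $\Pi$ for the entry
of table \eqref{table} which belongs to the type of $X$.

\section{The Lower Bound}

We have to show that every parametrizing class has base points of sufficient
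total cost. The first lemma counts rational base points. Its proof uses the
degree one part of the invariant introduced in \cite{LSZ}.

\begin{lemma} \label{lem:count}
Let $P$ be parametrizing. If $X$ is of type (b), (d) or (f), then $P$ has a
rational base point over $X$. If $X$ is of type (c), then it has at least two.
\end{lemma}

\begin{proof}
For two models $Y,Y'$, choose a model $Z$ dominating both. Let $\delta(Y,Y')$ be
the number of rational points blown up in $Z\to Y$ minus the number of rational
points blown up in $Z\to Y'$. It does not depend on $Z$, and
$\delta(Y,Y'')=\delta(Y,Y')+\delta(Y',Y'')$. Assign to the types
(a), \dots, (g) the weights
\[ \epsilon=0,\ 1,\ 2,\ 1,\ 0,\ 1,\ -1 . \]
The equation $\delta(Y,Y')=\epsilon(Y)-\epsilon(Y')$ holds for every link in
Theorem~\ref{thm:class}. This is immediate for the kinds (1), (2) and (4), and
for kind (3) it follows from Lemma~\ref{lem:link}. By additivity, it holds for
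any two Mori fibre spaces.

Take $Y=X$, and let $Y'$ be the plane belonging to $P$. For $Z$ we may take the
blowup of all base points of $P$ over $X$. Then the number of rational base
points is at least $\delta(X,Y')=\epsilon(X)$.
\end{proof}

On quintic and sextic surfaces, we also need to control the multiplicities.

\begin{lemma} \label{lem:untwist}
Let $Y$ be of type (c) or (d), and let $P$ be parametrizing. Then there is a
rational point $x$ over $Y$ with $p_x\ge 2$, or $Y$ is of type (d) and there is
a point $y$ of degree~2 over $Y$ with $p_y\ge 3$.
\end{lemma}

\begin{proof}
Write $P_Y=-aK_Y$ with an integer $a\ge 1$. We use induction on $a$.
By \eqref{eq:nf} and \eqref{eq:prox}, there is a point $z\in Y$ with
$p_z\ge a+1$. Let $d=\deg z$, and let $Z$ be the blowup of $z$. From $P_Z^2>0$
we get $dp_z^2<Na^2$, hence $d<N$. If $d=1$, then we are done. If $(N,d)=(5,2)$,
then the inequality forces $a\ge 2$, so $p_z\ge 3$ and we are done again.

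In the remaining cases, consider the equation
\begin{equation} \label{eq:unt}
 -aK_Z=P_Z+(p_z-a)E_z .
\end{equation}
A curve other than $E_z$ has nonnegative intersection with $P_Z$ and with $E_z$.
It is not orthogonal to both, because they span $\Pic(Z)\otimes\mathbb{Q}$.
Also $-K_ZE_z>0$ and $K_Z^2=N-d>0$. So $Z$ is a Del Pezzo surface. The number
$sd=Nd$ is not a square. By Lemma~\ref{lem:link}, $Z$ is the blowup of a surface
$Y'$, of the same type as $Y$, in a point $z'$ of degree $d$.

Push \eqref{eq:unt} forward to $Y'$. The curve $E_z$ is not contracted, so
$P_{Y'}=-a'K_{Y'}$ with $a'<a$. By induction, there is a point over $Y'$ with
the required properties. It is not $z'$, because $d\ge 2$ in type (c) and
$d\ge 3$ in type (d). So it is a point over $Z$, and hence over $Y$.
\end{proof}

For ruled surfaces, we show that nothing is gained by parametrizations in which
the fibres are not lines.

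\begin{lemma} \label{lem:ruled}
Let $X$ be of type (g), and let $P$ be parametrizing. Then there is an
admissible set $T$ such that $PD\ge 3\ell+k+e(T)$.
\end{lemma}

\begin{proof}
Put $f=PF\ge 1$ and $\Sigma=(f-1)k+\sum p_xc_x$. By \eqref{eq:deg}, we have
$PD=3\ell+k+\Sigma$, so we need an admissible set with $e\le\Sigma$.

Let $T$ be maximal among the admissible sets whose points all satisfy $p_z>f/2$,
and let $Y=X_T$. Every point $w\in Y$ has $p_w\le f/2$. This follows from (E1)
if $w$ is new, from maximality if $w$ is split and not new, and from
\eqref{eq:fib} if $w$ is not split. By \eqref{eq:prox}, the same bound holds for
all points over $Y$. Write $P_Y=-(f/2)K_Y+\mu F$. Then \eqref{eq:nf} gives
$\mu<0$, and (E3) gives $n_T\le 1$. If $n_T=1$, then $e(T)=c(T)\le\Sigma$.

Assume that $n_T=0$, so that $e(T)=c(T)+\ell$. Then $K_Y$ is divisible by~2.
By \eqref{eq:three}, $P$ has a base point of odd degree over $Y$. The point
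$w\in Y$ below it also has odd degree, and $1\le p_w\le f/2$. Hence $f\ge 2$,
and $p_z\ge 2$ for all $z\in T$. It follows that
\begin{equation} \label{eq:sig}
 \Sigma\ge k+2c(T), \quad\text{and}\quad
 \Sigma\ge k+2c(T)+c_w \ \text{ if $w$ is not new.}
\end{equation}

First, let $w$ be not split, with image $b\in\PP^1$. Then $w$ is not new, and
$\deg w\ge 3\deg b$ because $\deg w$ is odd. By \eqref{eq:fib}, we have
$m_w\deg w\le 2\ell\deg b$. So $c_w\ge\ell$, and $e(T)\le\Sigma$ by
\eqref{eq:sig}.

Second, let $w$ be split. The elementary transformation at $w$ leads to a
surface $X_{T'}$, where $T'\subset T$ if $w$ is new, and $T'=T\cup\{w\}$
otherwise. In both cases, \eqref{eq:sig} gives
\[ \Sigma\ge k+c(T)+c(T') . \]
By (E2), $n_{T'}$ is odd. If $n_{T'}=1$, then $e(T')=c(T')\le\Sigma$.
If $n_{T'}\ge 3$, then \eqref{eq:DT} and (E3) give $k+c(T')\ge\ell$, and
therefore $e(T)\le\Sigma$.
\end{proof}

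\begin{theorem} \label{thm:lb}
We have $\pdeg(D)\ge\Pi$.
\end{theorem}

\begin{proof}
Let $P$ be parametrizing. We estimate the right hand side of \eqref{eq:deg},
in which all terms are nonnegative. Type (a) is clear, and type (g) is
Lemma~\ref{lem:ruled}.

Type (b): by Lemma~\ref{lem:count}, there is a rational base point. It
contributes at least $\ell-m_1$.

Type (c): by Lemmas~\ref{lem:count} and \ref{lem:untwist}, there are rational
base points $x\ne y$ with $p_x\ge 2$. They contribute at least
$3\ell-2m_x-m_y\ge 3\ell-2m_1-m_2$.

Type (d): if there is a rational point with $p_x\ge 2$, then it contributes at
least $2(\ell-m_1)$. Otherwise, there is a point of degree~2 with $p_y\ge 3$,
and there is also a rational base point. Together, they contribute at least
$6(\ell-m')+(\ell-m_1)$.

Types (e) and (f): the number $PF$ is positive and even, so $k\,PF\ge 2k$.
In type (f), a rational base point contributes at least $\ell-m_1$ in addition.
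\end{proof}

\section{The Upper Bound}

The lower bound is attained by projecting from the points of highest
multiplicity. These points are prescribed by $D$, so we must show that they are
never in special position.

\begin{lemma} \label{lem:gen}
Let $Y$ have rank~1, and let $y\in Y$ be a point of degree $d$. If $(N,d)$ is
one of $(8,1)$, $(5,1)$, $(6,1)$, $(5,2)$, then the blowup of $y$ defines the
corresponding link in the table of Lemma~\ref{lem:link}.
\end{lemma}

\begin{proof}
Let $Z$ be the blowup, with exceptional class $E$. We have $K_Z^2>0$ and
$K_ZE<0$. If $-K_Z$ is not ample, then there is an integral curve $C$ of class
$aA-bE$, with $a\ge 1$ and $K_ZC\ge 0$. The last condition says that
$bd\ge ras$. The degree of the field $H^0(C,\mathcal{O}_C)$ over $\KK$ divides
$AC=as$. So the adjunction formula gives
$C^2+K_ZC=-2\chi(\mathcal{O}_C)\ge -2as$, that is,
\begin{equation} \label{eq:gen}
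 db(b-1)\le as(a+2-r) .
\end{equation}
Using $bd\ge ras$, we get $rb\le a+2$, and then $Na/d\le rb\le a+2$.
This is impossible for $d=1$. For $(N,d)=(5,2)$, it forces $a=1$ and $b=3$,
and \eqref{eq:gen} becomes $12\le 10$. Hence $Z$ is a Del Pezzo surface.

In the four cases, $sd$ is not a square, and $N-d$ does not divide $2d$.
The statement now follows from Lemma~\ref{lem:link}.
\end{proof}

\begin{theorem} \label{thm:ub}
There is a parametrizing class $P$ with $PD\le\Pi$.
\end{theorem}

\begin{proof}
We give $P$ in each case; its degree is computed by \eqref{eq:deg}.
In types (b), (c), (d) and (f), rational points over $X$ exist by
Lemma~\ref{lem:count}. By \eqref{eq:prox}, we can choose a rational point
$x\in X$ with $m_x=m_1$.

Type (a): take the class of lines.

Type (b): the class $P=A-E_x$ is parametrizing by Lemma~\ref{lem:gen}, and
$PD=4\ell-m_1$.

Type (c): let $Z$ be the blowup of $x$. By Lemma~\ref{lem:gen}, the class
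$A-2E_x$ defines a morphism from $Z$ to a quadric of type (b), which contracts a
curve to a point of degree~3. By \eqref{eq:prox}, there is a rational point
$y\in Z$ with $m_y=m_2$. The contracted curve has no rational points, so $y$ is
a point of the quadric. Hence $P=A-2E_x-E_y$ is parametrizing, and
$PD=6\ell-2m_1-m_2$.

Type (d): the class $A-2E_x$ is parametrizing, with degree $5\ell-2m_1$.
Assume that $10\ell-6m'-m_1$ is smaller. Then $m'>5\ell/6$. By \eqref{eq:prox},
a point of degree~2 with multiplicity $m'$ cannot be infinitely near to a
rational point. So there is such a point $y$ on $X$ itself. The class $2A-3E_y$
maps the blowup of $y$ to a quadric of type (b), contracting a curve to a point
of degree~5. As before, $x$ is a point of this quadric. Hence $P=2A-3E_y-E_x$ is
parametrizing, and $PD=10\ell-6m'-m_1$.

Type (e): the surface $X$ is a blowup of the plane. The class of lines has
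$PF=2$ and no base points over $X$, so $PD=3\ell+2k$.

Type (f): the surface $X$ is the blowup of a quadric in a point of degree~2,
and $x$ is not on the exceptional curve. So $P=A-E_x$ is parametrizing,
$PF=2$, and $PD=4\ell+2k-m_1$.

Type (g): let $T$ be admissible. By (E2), we can pass from $X_T$ to $\FF_1$ by
$|n_T-1|$ elementary transformations at rational points. By (E1), each of them
raises the coefficient of $F$ in \eqref{eq:DT} by at most $\ell$. The class $P$
of lines on $\FF_1$ has $-KP=3$ and $PF=1$. Hence $PD\le 3\ell+k+e(T)$.
\end{proof}

Theorems~\ref{thm:lb} and \ref{thm:ub}, with Lemmas~\ref{lem:ad} and
\ref{lem:fin}, prove our main result.

\begin{theorem} \label{thm:main}
Let $S\subset\PP^r$ be a rational surface over an arbitrary field, with level
$\ell$ and keel $k$. There is a model $X$ adapted to the hyperplane class.
For every such model, $\pdeg(S)$ is equal to the entry of table \eqref{table}
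which belongs to the type of $X$.
\end{theorem}

\begin{corollary} \label{cor:bounds}
Over an arbitrary field, we have
\[ 3\ell+k\le\pdeg(S)\le
 \begin{cases}
  6\ell & \text{in type (c),} \\
  5\ell & \text{in type (d),} \\
  4\ell+2k & \text{in all other types.}
 \end{cases} \]
In particular, \eqref{eq:schicho} holds. Its upper bound is attained if and only
if $X$ is of type (c) and $H$ has no rational base point over $X$.
\end{corollary}

\begin{proof}
We have $0\le m_1,m_2,m'\le\ell$ and $e(T)\ge 0$. In type (g), (E3) gives
$e(\emptyset)=\ell|n-1|\le\ell+k$. Everything now follows from the table.
\end{proof}

For perfect fields and $k>0$, the bound $4\ell+2k$ is already in \cite{S06}.

\begin{example}
Let $\ell\ge 1$ and $k\ge 0$ be integers. Embed a smooth surface $X$ by the
class $-\ell K_X+kF$, so that there are no base points. The parametric degree is
$3\ell+k$ for $X=\FF_1$, and it is $4\ell+2k$ in type (f). For $k=0$, it is
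$6\ell$ in type (c) and $5\ell$ in type (d). All these types exist over
$\mathbb{Q}$. So no bound in Corollary~\ref{cor:bounds} can be improved.
\end{example}

\begin{example}
The second term in line (d) is needed. Blow up a point of degree~2 on a smooth
quintic of type (d) over $\mathbb{Q}$. By Lemma~\ref{lem:gen}, the result is a
cubic surface $S\subset\PP^3$. It has $\ell=1$, $m_1=0$ and $m'=1$, so
$\pdeg(S)=\min\{5,4\}=4$.
\end{example}

\section{Change of the Ground Field}

Let $\mathbb{L}$ be a separable algebraic extension of $\KK$. Regular models
stay regular over $\mathbb{L}$, so level and keel do not change.
By Corollary~\ref{cor:bounds},
\[ \pdeg(S_\mathbb{L})\le\pdeg(S)\le 2\pdeg(S_\mathbb{L}) . \]
For inseparable extensions, there is no such bound. The reason is that a base
point of small multiplicity can acquire a large multiplicity over the extension.

\begin{theorem} \label{thm:imp}
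Let $\KK$ be an imperfect field of characteristic $p$, and let $q\ge 9$ be a
power of $p$. There is a rational surface $S\subset\PP^8$ over $\KK$ with
\[ \pdeg(S)=q^2+1, \qquad \pdeg(S_{\overline{\KK}})\le 2q . \]
Consequently, the parametric degree over a field $\KK$ has a linear upper bound
in the level and keel of $S_{\overline{\KK}}$ if and only if $\KK$ is perfect.
\end{theorem}

\begin{proof}
Choose $t\in\KK\setminus\KK^p$, and let $\theta\in\overline{\KK}$ satisfy
$\theta^q=t$. Then $\theta$ has degree $q$ over $\KK$. Let $x,y,w$ be
coordinates on $\PP^2$, and put $u=x-\theta y$. The forms
\[ (f_0:f_1:f_2)=(w^q:uw^{q-1}:yw^{q-1}+u^q) \]
define a Cremona transformation $\phi$ over $\overline{\KK}$. In the chart $w=1$
it is $(u,y)\mapsto(u,y+u^q)$, so its inverse also has degree $q$.

The nine forms $f_i^qx$, $f_i^qy$, $f_i^qw$ have degree $q^2+1$ and coefficients
in $\KK$. Their ratios determine $(x:y:w)$, so they parametrize a surface
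$S\subset\PP^8$ properly. Their only common zero is the closed point $z$ given by
$w=x^q-ty^q=0$, which has degree $q$. From $H^2>0$ we get $qm_z^2\le(q^2+1)^2$,
hence $m_z\le(q^2+1)/3$. By \eqref{eq:prox}, this plane is adapted to $H$, with
$3\ell=q^2+1$. So $\pdeg(S)=q^2+1$ by Theorem~\ref{thm:main}.

Over $\overline{\KK}$, write $\phi^{-1}=(g_0:g_1:g_2)$ in coordinates
$s_0,s_1,s_2$. Composing our parametrization with $\phi^{-1}$ and cancelling a
common factor, we obtain the forms $s_i^qg_j$ of degree $2q$.

The level $\bar\ell$ and the keel $\bar k$ of $S_{\overline{\KK}}$ therefore
satisfy $3\bar\ell+\bar k\le 2q$. As $q$ is arbitrarily large, there is no
linear bound over $\KK$. For perfect fields, \eqref{eq:schicho} is such a bound.
\end{proof}

\section{Surfaces of High Parametric Degree}

In this section, $\KK=\mathbb{C}$. We construct double planes of large level,
starting from a $(-2)$-curve of large degree on a blowup of nine points.
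We control the $(-2)$-curves by restricting classes to an anticanonical curve,
which is a standard method (see \cite{Loo,Har}).

\begin{theorem} \label{thm:cubic}
For every $d=6j+4$ with $j\ge 1$, there is a rational surface
$S\subset\PP^3$ of degree $d$ with
\[ \pdeg(S)\ge\frac{d(d-2)(d-4)}{4} . \]
\end{theorem}

\begin{proof}
{\em Step 1: the nine points.}
Let $\Gamma$ be a smooth plane cubic, with a flex as the origin of its group
law. Choose points $a_1,a_2,a_3,b_1,b_2,b_3\in\Gamma$ whose integral relations
are precisely the multiples of
\begin{equation} \label{eq:rel}
 4j(a_1+a_2+a_3)+(2j+1)(b_1+b_2+b_3)=0 .
\end{equation}
This is possible because the coefficient vector is primitive and
$\Gamma(\mathbb{C})$ has infinite rank. The six points are distinct.
Blow up each $a_i$ twice along $\Gamma$, with exceptional classes $e_i,e_i'$,
and each $b_i$ once, with class $e_i''$. Let $V$ be the resulting surface and
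$h$ the class of lines. The strict transform $G$ of $\Gamma$ is a nef curve with
class $-K_V$ and $G^2=0$. The classes
\[ R_i=e_i-e_i' \quad(i=1,2,3), \qquad R_4=h-e_1''-e_2''-e_3''+2jG \]
are orthogonal to $G$ and to each other, and they have square $-2$.
The first three are classes of smooth rational curves. Let $\Lambda$ be the
negative definite lattice spanned by all four.

We claim that $\Lambda$ is the group of all classes with trivial restriction to
$G$. A class $\alpha h-\sum(\beta_ie_i+\beta_i'e_i'+\beta_i''e_i'')$ orthogonal
to $G$ restricts trivially if and only if
$\sum(\beta_i+\beta_i')a_i+\sum\beta_i''b_i=0$. For $R_4$, this is the relation
\eqref{eq:rel}. After subtracting a multiple of $R_4$, we may thus assume that
$\beta_i+\beta_i'=\beta_i''=0$ for all $i$. Then $\alpha=0$, and the class is a
combination of $R_1,R_2,R_3$. This proves the claim.

{\em Step 2: $R_4$ is the class of a smooth rational curve.}
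Suppose that $R_4-iG$ is effective for some $i\ge 1$, and take $i$ maximal.
A member of this class does not contain $G$, so it is disjoint from $G$.
Then $iG\in\Lambda$, which contradicts $G^2=0$. Hence $h^0(R_4-G)=0$.
Also $h^2(R_4-G)=h^0(-R_4)=0$, and $\chi(R_4-G)=0$ by Riemann--Roch.
So $h^1(R_4-G)=0$, and restriction is an isomorphism
$H^0(R_4)\to H^0(\mathcal{O}_G)$.

It follows that $R_4$ has a member disjoint from $G$. Each component has its
class in $\Lambda$, so it has negative square and is orthogonal to $K_V$.
By adjunction, it is a smooth rational curve of square $-2$. The only such
classes in $\Lambda$ are $\pm R_i$, and $-R_i$ is not effective. Since the $R_i$
are linearly independent, the member is irreducible. Its image in the plane has
degree $hR_4=6j+1$.

{\em Step 3: the double cover.}
The curve $B=G+R_1+R_2+R_3+R_4$ is smooth, and its class is $2M$ with
$M=2h-\sum(e_i'+e_i'')+jG$. Let $\pi:Y\to V$ be the double cover branched along
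$B$. We have $M^2=-2$ and $MK_V=0$, so
\[ \chi(\mathcal{O}_Y)=2+\tfrac12M(M+K_V)=1, \qquad
 2K_Y=\pi^\ast(-G+R_1+R_2+R_3+R_4) . \]
Each $\pi^\ast R_i$ is twice a $(-1)$-curve. After contracting these four
disjoint curves, twice the canonical class becomes $-\pi^\ast G$. Hence
$P_2(Y)=p_g(Y)=0$, the irregularity is zero, and $Y$ is rational by
Castelnuovo's criterion.

Put $\sigma=j(3j+1)$ and $C=h-\sigma G+3jR_4$. Then $CG=3$ and
\[ C^2=1-6\sigma+6j(6j+1)-18j^2=1 . \]
So $\chi(C)=3$. As $G$ is nef and $(K_V-C)G<0$, we have $h^2(C)=0$, and $C$ is
effective. Since $\sigma\ge 3j$, the class
\begin{equation} \label{eq:eff}
 \pi^\ast h+2\sigma K_Y=\pi^\ast\bigl(C+(\sigma-3j)R_4+\sigma(R_1+R_2+R_3)\bigr)
\end{equation}
is effective as well.

{\em Step 4: the surface in $\PP^3$.}
The image of $B$ in the plane is a reduced curve $f(x,y,w)=0$ of degree
$d=6j+4$. We choose the coordinates so that $w=0$ is a general line.
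Put $n=d/2$, and let $S\subset\PP^3$ be the irreducible surface
\[ z^2w^{d-2}=f(x,y,w) . \]
On $Y$, there is a section $\zeta$ of $n\pi^\ast h$ with $\zeta^2=f$. The map
\[ (x:y:w:z)=(xw^{n-1}:yw^{n-1}:w^n:\zeta) \]
is birational from $Y$ to $S$. Its base points on $Y$ are the $d$ points
$w=\zeta=0$, and the curve $\zeta=0$ is smooth at each of them. Hence
$H=n\pi^\ast h-\sum m_vE_v$, where $v$ runs over points over $Y$ and all
$m_v\le 1$. On a model $Z$ which resolves the map, the class
\[ H+2n\sigma K_Z=n(\pi^\ast h+2\sigma K_Y)+\sum(2n\sigma-m_v)E_v \]
is effective by \eqref{eq:eff}. So the level of $S$ is at least $2n\sigma$, and
\[ \pdeg(S)\ge 6n\sigma=6j(3j+1)(3j+2)=\frac{d(d-2)(d-4)}{4} . \qedhere \]
\end{proof}

\begin{remark}
Together with the bound $3d^4$ from \cite{S06}, this places the largest
parametric degree of a complex rational surface of degree at most $d$ between
constant multiples of $d^3$ and $d^4$. Closing this gap remains open.
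\end{remark}

\begin{thebibliography}{99}

\bibitem{BFSZ}
F.~Bernasconi, A.~Fanelli, J.~Schneider, and S.~Zimmermann.
Explicit Sarkisov program for regular surfaces over arbitrary fields and
applications. arXiv:2404.03281.

\bibitem{CC}
A.~Calabri and C.~Ciliberto.
Birational classification of curves on rational surfaces.
{\em Nagoya Math. J.} 199 (2010), 43--93.

\bibitem{Har}
B.~Harbourne.
Blowings-up of $\PP^2$ and their blowings-down.
{\em Duke Math. J.} 52 (1985), 129--148.

\bibitem{Isk}
V.~A. Iskovskikh.
Factorization of birational maps of rational surfaces from the viewpoint of
Mori theory. {\em Russian Math. Surveys} 51 (1996), 585--652.

\bibitem{LSZ}
H.-Y. Lin, E.~Shinder, and S.~Zimmermann.
Factorization centers in dimension two and the Grothendieck ring of varieties.
arXiv:2012.04806.

\bibitem{Lip}
J.~Lipman.
Desingularization of two-dimensional schemes.
{\em Ann. of Math.} 107 (1978), 151--207.

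\bibitem{Loo}
E.~Looijenga.
Rational surfaces with an anti-canonical cycle.
{\em Ann. of Math.} 114 (1981), 267--322.

\bibitem{Lub}
N.~Lubbes.
A degree bound for families of rational curves on surfaces.
arXiv:1402.2454.

\bibitem{MP}
M.~Mella and E.~Polastri.
Equivalent birational embeddings II: divisors.
{\em Math. Z.} 270 (2012), 1141--1161.

\bibitem{S00}
J.~Schicho.
A degree bound for the parameterization of a rational surface.
{\em J. Pure Appl. Algebra} 145 (2000), 91--105.

\bibitem{S06}
J.~Schicho.
The parametric degree of a rational surface.
{\em Math. Z.} 254 (2006), 185--198. arXiv:math/0506097.

\bibitem{Tan}
H.~Tanaka.
Minimal model program for excellent surfaces.
{\em Ann. Inst. Fourier} 68 (2018), 345--376.

\end{thebibliography}

\end{document}
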